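\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\RH}{R_n^{\mathrm H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{Exact minimax asymptotics for estimation of normal mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

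\begin{document}
\maketitle

\begin{abstract}
Minimax rates for estimating a normal location mixture density are known under
squared error and Hellinger loss. We determine the risks up to a factor $1+o(1)$, in
every dimension $d$. On the line, the squared error risk is $\sqrt{\log n}/(\pi n)$
minus a term of exact order $1/(n\sqrt{\log n})$. For mixing measures on a ball, the
squared Hellinger risk is asymptotic to $(\log n/\log\log n)^d/(4\,d!\,n)$. For
sub-Gaussian mixing measures it is asymptotic to a constant times $(\log n)^d/n$, and
the constant is the value of an extremal problem for weighted Fekete points. On the
line, this value is strictly larger than the one produced by Hermite perturbations of
a normal mixing measure.
\end{abstract}

\section{Introduction}\label{intro}

This paper finds the constants in the minimax risks for normal mixture densities. Let
$\phi$ be the standard normal density on $\rr^d$, where $d\ge1$ is fixed. We observe
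independent $X_1,\dots,X_n$ with a common density in
\[
\FF=\Bigl\{f=\phi\star\Pi:\ \Pi\text{ is a probability measure on }\rr^d\Bigr\}.
\]
Throughout, $L=\log n$. The minimax risk under squared error loss is
\[
R_n=\inf_{\hat f_n}\sup_{f\in\FF}\ee_f\int(\hat f_n-f)^2 .
\]
For $d=1$, Kim \cite[Theorem 1.1]{kim} proved that $R_n\ge c\sqrt L/n$, which matches
the order of an upper bound of Ibragimov \cite{ibragimov}. Kim and Guntuboyina
\cite{kg} showed that $R_n\asymp L^{d/2}/n$ for every $d$. Our first result gives the
constant and, on the line, the sign and order of the next term.

\begin{theorem}\label{thmL2}
Let $\omega_d$ be the volume of the unit ball of $\rr^d$. Then
\[
R_n=\frac{\omega_d}{(2\pi)^d}\,\frac{L^{d/2}}{n}
\Bigl\{1+O\Bigl(\frac{\log L}{L}\Bigr)\Bigr\}.
\]
If $d=1$, there is a constant $C$ such that, for all large $n$,
\[
\sqrt L-\frac{C}{\sqrt L}\ \le\ \pi nR_n\ \le\ \sqrt L-\frac1{5\sqrt L}.
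\]
\end{theorem}

Constants of this form are familiar for classes defined by Fourier or analyticity
conditions. Ibragimov and Has'minskii \cite{ih} obtained the risk
$(2\pi)^{-d}\mathrm{vol}(K)/n$, asymptotically, for densities with spectrum in a
symmetric compact set $K$; see also \cite{glt}. The additional difficulty for $\FF$ is
that the densities in the lower bound must stay nonnegative after deconvolution.

We next consider Hellinger loss. For $\GG\subseteq\FF$ put
\[
\RH(\GG)=\inf_{\hat f_n}\sup_{f\in\GG}\ee_f\int\Bigl(\sqrt{\hat f_n}-\sqrt f\Bigr)^2 .
\]
Our results hold whether the infimum is over all nonnegative estimators or only over
densities. For fixed $M,s,B>0$, define
\begin{align*}
\FF^M&=\{\phi\star\Pi:\ \Pi(|u|>M)=0\},\\
\FF_s&=\{\phi\star\Pi:\ \Pi(|u|>t)\le Be^{-t^2/(2s)}\text{ for all }t\ge0\}.
\end{align*}
For sub-Gaussian mixing measures, a lower bound of order $L^d/n$ is due to Kim
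\cite[Theorem 1.3]{kim} for $d=1$ and to \cite{kg} in general. The upper bounds in
\cite{gvdv,sg} are larger by a factor $L$. This gap was recently closed by Hundrieser
and Manole \cite{hm} for $d=1$ and by Wang and Li \cite{wl} for $d\ge2$. For bounded
support and $d=1$, Chen and Wu \cite[Theorem 18]{cw} obtained the rate $L/(n\log L)$,
matching a lower bound of \cite{pw}. These results determine the risks up to constant
factors. The next two theorems remove those factors.

\begin{theorem}\label{thmM}
For every $d\ge1$ and $M>0$,
\[
\RH(\FF^M)=\frac{1+o(1)}{4\,d!\,n}\Bigl(\frac{\log n}{\log\log n}\Bigr)^d .
\]
\end{theorem}

The constant for $\FF_s$ takes longer to describe. Put $r=s/(1+s)$, and let $\KK$ be
the set of convex functions $\Psi$ on $\rr^d$ with $0\le\Psi(x)\le r|x|^2/2$. These
represent the possible large-scale shapes of $\log(f/\phi)$. For $\Psi\in\KK$, $0<a<1$,
$0\le t\le2$ and $z=x+\ii y\in\cc^d$, let
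\[
Q_t(z)=\Psi(x)+\frac a2|z|^2-\frac12\Bigl(t+\Psi(x)-\frac{|x|^2}2\Bigr)_+\one\{y=0\}.
\]
For an integer $m\ge1$, put $\ell=a^2m$ and $N=\binom{m+d}{d}$. Let $V(z_1,\dots,z_N)$
be the determinant of the monomials of degree at most $m$ evaluated at $z_1,\dots,z_N$,
and set
\begin{equation}\label{energy}
\EE_{a,\Psi}(t)=\lim_{m\to\infty}\frac1{\ell^{d+1}}\max_{z_1,\dots,z_N\in\cc^d}
\Bigl\{\log|V(z_1,\dots,z_N)|-\ell\sum_{i=1}^NQ_t(z_i)\Bigr\}.
\end{equation}
Up to normalization, this is the logarithm of a weighted transfinite diameter. The limit
exists and is convex in $t$ (Lemma \ref{fekete}). Using its right derivative, define
\[
\kappa^{(a)}=2\sup_{\Psi\in\KK}\EE_{a,\Psi}'(1+).
\]

\begin{theorem}\label{thmS}
For every $d\ge1$ and $s>0$, the limit $\kappa_d(s)=\lim_{a\downarrow0}\kappa^{(a)}$
exists. For every $B>0$,
\[
\RH(\FF_s)=\bigl(\kappa_d(s)+o(1)\bigr)\frac{(\log n)^d}{4n}.
\]
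Moreover,
\begin{equation}\label{bounds}
\frac1{d!\,\{2\arsinh(1/\sqrt{2s})\}^d}\ \le\ \kappa_d(s)\ \le\
\frac1{d!\,\{\arsinh(1/\sqrt s)\}^d}.
\end{equation}
If $d=1$, the first inequality is strict for every $s>0$.
\end{theorem}

\begin{remark}
The left side of (\ref{bounds}) comes from Hermite perturbations of a normal mixing
density, the device of \cite{kim,kg}, with the scales chosen to diagonalize the problem.
It is the natural guess for $\kappa_d(s)$. The last assertion shows that the guess is
false on the line.
\end{remark}

Assouad's lemma, used in \cite{kim,kg}, loses a constant factor. We replace it by the
following form of the van Trees inequality \cite{gl}. A short proof is in the Appendix.

\begin{lemma}\label{vantrees}
Suppose that the finite sum $f_\theta=f_0+\sum_j\theta_jh_j$ is a probability density
with $|f_\theta-f_0|\le\gamma f_0$ whenever $|\theta_j|\le\varepsilon_j$ for all $j$,
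where $\gamma<1$. Let the $\theta_j$ be independent, with densities
$\varepsilon_j^{-1}\cos^2(\pi\theta_j/(2\varepsilon_j))$ on
$[-\varepsilon_j,\varepsilon_j]$. Then, for every vector $c$ and every estimator
$\hat T$ of $T(\theta)=T(0)+b\cdot\theta$ based on $n$ observations from $f_\theta$,
\[
\ee\bigl(\hat T-T(\theta)\bigr)^2\ge
\frac{(b\cdot c)^2}{\dfrac n{1-\gamma}\displaystyle\int\frac{(\sum_jc_jh_j)^2}{f_0}
+\pi^2\sum_j\frac{c_j^2}{\varepsilon_j^2}} .
\]
\end{lemma}

For Theorem \ref{thmL2} we apply this bound at each frequency. For Hellinger loss we
show that $4n\RH$ counts dimensions. It is asymptotically at least the number of
directions in which some member of the class can be moved detectably (Lemma
\ref{lower}), and at most the dimension of a linear space that approximates the class
locally (Lemma \ref{upper}). For $\FF_s$, interpolation at the points maximizing
(\ref{energy}) supplies both the directions and the linear space, so the two counts
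agree.

\section{Proofs of the lower bounds}\label{seclower}

Write $\breve g(t)=\int e^{\ii t\cdot x}g(x)\,dx$, and let $|k|_1$ be the degree of a
multi-index $k$. Constants $C,c>0$ may depend on $d,s,B,M$. Dependence on the small
parameters $a$ and $\varepsilon$ is shown by a subscript. These parameters are held
fixed as $n\to\infty$, and inequalities are asserted for large $n$.

\subsection{Ideas in the proof of Theorem \ref{thmL2}}

The least favourable direction at $f_0$ for estimating $\int\cos(t\cdot x)f(x)\,dx$ is
essentially $f_0(x)\cos(t\cdot x)$. If $f_0$ is band-limited and has width $\sqrt L$,
deconvolution magnifies this direction by $O(e^{|t|^2/2})$ for $|t|\le\sqrt L$. A
sampling expansion lets us approximate all these directions within one finite family.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thmL2}]
Let $p(y)=\prod_{i=1}^d2(y_i-\sin y_i)/(\pi y_i^3)$. This density has
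$\breve p(t)=\prod_i(1-|t_i|)_+^2$ and $p(y)\asymp\prod_i(1+|y_i|)^{-2}$. Fix a real even
Schwartz function $\rho$ with $\breve\rho=1$ on $[-2,2]^d$ and $\breve\rho=0$ outside
$[-3,3]^d$. Since $2\pi-2>3$, Poisson summation gives
\begin{equation}\label{sampling}
p(y)e^{\ii\tau\cdot y}=\sum_{k\in\zz^d}p(k)e^{\ii\tau\cdot k}\rho(y-k),
\qquad\tau\in[0,1)^d .
\end{equation}
Also $p(k)\le Cp(y)(1+|y-k|)^{2d}$. Hence, uniformly for $g$ in a bounded set of
Schwartz functions,
\begin{equation}\label{dominate}
\sum_{k\in\zz^d}p(k)|g(y-k)|\le Cp(y).
\end{equation}

Put $L'=L-2(d-1)\log L$ and $J=\{j\in\zz^d:j_1\ge4,\ |j|\le L'\}$. For $j\in J$ let
\[
\Delta_j=L'-|j|,\qquad\varepsilon_j=c_0n^{-1/2}e^{\Delta_j/4},\qquad
N_j=e^{\Delta_j/(4d)},
\]
where $c_0$ is a small constant. Counting lattice points in shells of unit width shows
that $\sum_{j\in J}N_j^{-1}\le CL^{d-1}$. With $y=x/\sqrt L$, define
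\[
f_\theta(x)=L^{-d/2}\Bigl\{p(y)+\sum_{j\in J}\sum_{|k|\le N_j}
p(k)\rho(y-k)\re\bigl(\theta_{jk}e^{\ii j\cdot y}\bigr)\Bigr\}.
\]
The parameters are the real and imaginary parts of the $\theta_{jk}$, each in
$[-\varepsilon_j,\varepsilon_j]$. Since $\breve\rho(j)=0$, we have $\int f_\theta=1$. By
(\ref{dominate}), $|f_\theta-f_0|\le\gamma f_0$ with $\gamma=CL^dn^{-1/4}$.

We check that $f_\theta\in\FF$. As a function of $x$, $e^{\ii j\cdot y}\rho(y-k)$ is the
convolution of $\phi$ with $e^{|j|^2/(2L)}e^{\ii j\cdot y}\rho_j(y-k)$, where
\[
\rho_j(y)=(2\pi)^{-d}\int\breve\rho(\tau)\,e^{(j\cdot\tau+|\tau|^2/2)/L}\,
e^{\ii\tau\cdot y}\,d\tau .
\]
The functions $\rho_j$ with $|j|\le L$, together with $L(\rho_0-\rho)$, stay in a bounded
set of Schwartz functions. Moreover,
$e^{|j|^2/(2L)}\le e^{|j|/2}=\sqrt n\,L^{1-d}e^{-\Delta_j/2}$. By (\ref{sampling}) with
$\tau=0$ and (\ref{dominate}), $f_\theta=\phi\star\pi_\theta$ for a real function
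$\pi_\theta$ with
\[
\Bigl|\frac{\pi_\theta}{f_0}-1\Bigr|\le\frac CL+Cc_0L^{1-d}\sum_{j\in J}e^{-\Delta_j/4}
\le\frac CL+Cc_0 .
\]
Fix $c_0$ so that this is less than $1$. Then $\pi_\theta$ is a probability density.

Now let $t=(j+\tau)/\sqrt L$ with $j\in J$ and $\tau\in[0,1)^d$. For
$\zeta\in\{1,\ii\}$, put $\psi(x)=\re(\zeta e^{\ii t\cdot x})$ and
$T(\theta)=\int\psi f_\theta$. In Lemma \ref{vantrees}, use the direction with
$c_{jk}=\zeta e^{\ii\tau\cdot k}$ for this $j$ and $|k|\le N_j$, and all other
coordinates zero. Let $h$ be the corresponding perturbation of the density. By
(\ref{sampling}) and (\ref{dominate}),
\[
|h-f_0\psi|\le Cf_0,\qquad\int|h-f_0\psi|\le C\sum_{|k|>N_j}p(k)\le C/N_j .
\]
We have $\int f_0\psi^2=1/2$, because $\breve f_0(2t)=0$. Thus both
$b\cdot c=\int h\psi$ and $\int h^2/f_0$ equal $1/2+O(1/N_j)$. The last term in the
denominator of the lemma is at most $CN_j^d/\varepsilon_j^2\le Cn/N_j$. Therefore
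\[
\ee(\hat T-T)^2\ge\frac1{2n}\Bigl(1-\frac C{N_j}-\gamma\Bigr).
\]
Apply this to the real and imaginary parts of the Fourier transform of an estimator,
which we may assume to be square integrable. Plancherel's formula and the symmetry
$t\mapsto-t$ give
\[
nR_n\ge\frac{2}{(2\pi)^dL^{d/2}}\sum_{j\in J}\Bigl(1-\frac C{N_j}-\gamma\Bigr)
\ge\frac{\omega_d(L')^d-CL^{d-1}}{(2\pi)^dL^{d/2}} .
\]
Both lower bounds follow, since $L'=L$ when $d=1$.
\end{proof}

\subsection{Ideas in the proof of Theorem \ref{thmM}}

Let $\GG$ be $\FF^M$ or $\FF_s$. Call a signed measure $v$ \emph{admissible} if $|v|$
has mass at most one and satisfies the support or tail condition defining $\GG$. The
next lemma says that each detectable admissible direction costs $1/(4n)$.

\begin{lemma}\label{lower}
Fix $\eta>0$. Suppose that, along a sequence $n\to\infty$, there are numbers
$1\le D\le\Lambda=n^{o(1)}$, signed measures $v_1,\dots,v_D$ and a function $g\ge\phi$
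such that $v_i/\Lambda$ is admissible, $\phi\star|v_i|\le\Lambda g$, and
\begin{equation}\label{detect}
\int\frac{(\sum_i\theta_i\,\phi\star v_i)^2}{g}\ge n^{-1+\eta}\max_i\theta_i^2
\qquad\text{for all }\theta\in\rr^D .
\end{equation}
Then $4n\RH(\GG)\ge(1-o(1))(D-1)$ along this sequence.
\end{lemma}

\begin{proof}
Let $\mu=(2D\Lambda)^{-1}\sum_i|v_i|$, so that $2\mu$ is admissible. Put
$\Pi_0=(1-\mu(\rr^d))\delta_0+\mu$ and $f_0=\phi\star\Pi_0$. Then $f_0\le2g$. Among the
linear combinations of the $\phi\star v_i$ with integral zero, choose
$h_1,\dots,h_{D-1}$ orthonormal in $L_2(1/f_0)$. By (\ref{detect}), their coefficients
are at most $\sqrt2\,n^{(1-\eta)/2}$ in absolute value.

If $|\theta_j|\le n^{-1/2+\eta/4}$ for all $j$, it follows that
$f_\theta=f_0+\sum_j\theta_jh_j$ equals $\phi\star(\Pi_0+v)$, where $v(\rr^d)=0$ and
$|v|\le\gamma\mu$ with $\gamma=3D^2\Lambda n^{-\eta/4}\to0$. Hence $f_\theta\in\GG$ and
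$|f_\theta-f_0|\le\gamma f_0$. Clipping an estimator to
$[(1-\gamma)f_0,(1+\gamma)f_0]$ does not increase its loss. After clipping, Bessel's
inequality gives
\[
4(1+\gamma)\int\Bigl(\sqrt{\hat f_n}-\sqrt{f_\theta}\Bigr)^2
\ge\int\frac{(\hat f_n-f_\theta)^2}{f_0}\ge\sum_{j<D}(\hat\theta_j-\theta_j)^2,
\]
where $\hat\theta_j=\int(\hat f_n-f_0)h_j/f_0$. By Lemma \ref{vantrees}, each summand has
Bayes risk at least $\{n/(1-\gamma)+\pi^2n^{1-\eta/2}\}^{-1}$.
\end{proof}

For bounded support, suitable directions change one moment of $\Pi$ at a time. Let $H_k$
denote products of probabilists' Hermite polynomials, so that
$\int H_jH_k\phi=k!\,\one\{j=k\}$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thmM}]
Let $K=\lfloor(1-2\eta)L/\log L\rfloor$. Then $K!=n^{1-2\eta+o(1)}$ and $C^K=n^{o(1)}$.
Take $K+1$ equally spaced nodes in $[0,M/\sqrt d]$, including the endpoints. The
coefficients of the $i$th Lagrange polynomial are at most
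\[
\frac{(1+M)^K(K\sqrt d/M)^K}{i!\,(K-i)!}\le C^K
\]
in absolute value. Use the coefficients of a given power as weights on the nodes, and
take tensor products. This gives signed measures $v_k$ on $\{|u|\le M\}$, of total
variation at most $C^K$, with $\int u^j\,dv_k=\one\{j=k\}$ for $|j|_1,|k|_1\le K$.

Let $g=\phi+\sum_k\phi\star|v_k|$. The one-dimensional identity
$H_j(x+u)=\sum_i\binom jiu^{j-i}H_i(x)$ implies that, for $|u|\le M$ and $|j|_1\le K$,
\[
\int H_j(x)\phi(x-u)\,dx=u^j,\qquad\int H_j(x)^2\phi(x-u)\,dx\le j!\,(1+M^2)^K .
\]
For $h=\sum_k\theta_k\,\phi\star v_k$, the Cauchy--Schwarz inequality now gives
\[
\theta_j^2=\Bigl(\int H_jh\Bigr)^2\le C^KK!\int\frac{h^2}g .
\]
Thus Lemma \ref{lower} applies with $D=\binom{K+d}d\sim K^d/d!$. Let $\eta\downarrow0$.
\end{proof}

\subsection{Ideas in the proof of Theorem \ref{thmS}}\label{secfekete}

The ratio $(\phi\star v)/\phi$ is a Laplace transform. The size of $v$ is governed by its
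growth on $\cc^d$, while detectability depends on its values on $\rr^d$. The weight $Q_t$
combines these two scales. To return to the scale of the data, put
$\Psi_\ell(x)=\ell\Psi(x/\sqrt\ell)$, which again belongs to $\KK$, and
$q(z)=\ell Q_t(z/\sqrt\ell)$. Call a point \emph{active} if it is real and satisfies
$|x|^2/2-\Psi_\ell(x)<t\ell$. Then
\begin{align}
q(z)&\le\Psi_\ell(x)+a|z|^2/2&&\text{on $\cc^d$, with equality at inactive points},
\label{qcomplex}\\
2q(x)&\le\Psi_\ell(x)+|x|^2/2+a|x|^2-t\ell&&\text{on $\rr^d$, with equality at active
points}.\label{qreal}
\end{align}
Every active point satisfies $|x|^2\le4(1+s)\ell$.

\begin{lemma}\label{fekete}
The limit (\ref{energy}) exists, is finite, and is convex in $t$. For each $m$ and $t$
there are nodes $z_1,\dots,z_N\in\cc^d$ and a basis $P_1,\dots,P_N$ of the polynomials of
degree at most $m$ such that
\begin{equation}\label{lagrange}
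P_i(z_j)=e^{q(z_j)}\one\{i=j\},\qquad
|P_i(z)|\le C_a\,e^{q(z)-|z|/\sqrt\ell}\quad(z\in\cc^d).
\end{equation}
The number $D_m(t)$ of active nodes satisfies
\begin{equation}\label{count}
\limsup_{m\to\infty}\frac{D_m(1)}{\ell^d}\le2\EE_{a,\Psi}'(1+)
\le\liminf_{m\to\infty}\frac{D_m(1+a)}{\ell^d}.
\end{equation}
In particular, $\kappa^{(a)}\le a^{-2d}/d!$.
\end{lemma}

\begin{remark}
The proof, in the Appendix, rests on the existence of the weighted transfinite diameter
\cite{bl}. Counting Fekete points by differentiating in the weight is an idea from
\cite{bbw}, and taking the maximum of two norms to study their relative spectrum is used
in \cite{cm}. Pluripotential theory also underlies the solution of Kolmogorov's problem
on widths of analytic classes; see \cite{nivoche}.
\end{remark}

We now show that there is a constant $C_1$ such that, for all small $a$,
\begin{equation}\label{varlower}
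\liminf_{n\to\infty}\frac{4n\RH(\FF_s)}{L^d}\ge(1-C_1a)^d\kappa^{(a)} .
\end{equation}

\begin{proof}[Proof of (\ref{varlower})]
Put $U=\sqrt{10s(1+s)}$ and $C_1=2+2U^2/r^2$. Fix $\Psi\in\KK$, and apply Lemma
\ref{fekete} with $t=1+a$ and $m=\lfloor(1-C_1a)L/a^2\rfloor$, so that $\ell\le L$. Number
the active nodes $z_1,\dots,z_D$. For $i\le D$, replace the coefficients of $P_i$ by their
real parts. This preserves the values at the active nodes. It also preserves the bound in
(\ref{lagrange}), because $q(\bar z)=q(z)$.

Let $G_i(z)=P_i(z)\exp(a\sum_jz_{(j)}^2/2)$, where $z_{(j)}$ are the coordinates of $z$,
and define
\[
w_i(u)=(2\pi)^{-d}e^{|u|^2/2}\int_{\rr^d}G_i(x+\ii y)\,e^{-u\cdot(x+\ii y)}\,dy .
\]
The integrand has Gaussian decay in $y$, so by Cauchy's theorem $w_i$ does not depend on
$x\in\rr^d$. Taking $x=0$ shows that $w_i$ is real. Fourier inversion gives
$\phi\star w_i=\phi G_i$ on $\rr^d$. By (\ref{qcomplex}) and (\ref{lagrange}), for all $x$
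and $u$,
\begin{equation}\label{wbound}
\phi(x-u)|w_i(u)|\le C_aL^{d/2}g(x),\qquad
g(x):=\phi(x)e^{\Psi_\ell(x)+a|x|^2}\ge\phi(x).
\end{equation}
Choosing $x=u/r$ and using $\Psi_\ell(x)\le r|x|^2/2$, we get for small $a$
\begin{equation}\label{wtail}
|w_i(u)|\le C_aL^{d/2}e^{-|u|^2/(2s)+a|u|^2/r^2}\le C_aL^{d/2}e^{-|u|^2/(4s)} .
\end{equation}
Let $v_i$ have density $n^{-aU^2/r^2}w_i(u)\one\{|u|\le U\sqrt L\}$. Integrating
(\ref{wbound}) and the first bound in (\ref{wtail}) over this ball shows that
$v_i/\Lambda$ is admissible and $\phi\star|v_i|\le\Lambda g$, with $\Lambda=C_aL^d$.

It remains to verify (\ref{detect}). Suppose $|\theta_j|=\max_i|\theta_i|=1$, let
$P=\sum_i\theta_iP_i$, and let $I$ be the cube of side $1/L$ centred at $z_j$. We have
\[
\frac{(\sum_i\theta_i\,\phi\star w_i)^2}{g}=P^2\phi\,e^{-\Psi_\ell}.
\]
By (\ref{qreal}), this is at least $(2\pi)^{-d/2}e^{-(1+a)\ell}$ at $z_j$. On $I$ we have
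$|x|^2\le5(1+s)L$. Members of $\KK$ have Lipschitz constant $O(\sqrt L)$ on this ball, by
convexity. So $\phi e^{-\Psi_\ell}$ varies on $I$ by a factor $1+o(1)$. Expansion in
Legendre polynomials gives $\sup_IP^2\le(m+1)^{2d}|I|^{-1}\int_IP^2$. Consequently,
\[
\int_I\frac{(\sum_i\theta_i\,\phi\star w_i)^2}{g}\ge n^{-o(1)}e^{-(1+a)\ell}
\ge n^{-1+(C_1-1)a-o(1)} .
\]
By (\ref{wtail}), truncating the $w_i$ changes $\sum_i\theta_i\,\phi\star w_i$ by at most
$n^{-U^2/(4s)+o(1)}$ at each point. Since $g\ge cn^{-5(1+s)/2}$ on $I$, this change has
squared norm at most $n^{-2}$ in $L_2(I,1/g)$, which is negligible. After including the
factor $n^{-aU^2/r^2}$, the left side of (\ref{detect}) is at least $n^{-1+a-o(1)}$.

Lemma \ref{lower} applies with $\eta=a/2$ (there is nothing to prove if $D=0$). Use the
second inequality of (\ref{count}) and take the supremum over $\Psi$.
\end{proof}

\subsection{Hermite perturbations, and why they are not optimal}\label{sechermite}

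Let $e_k$ be the orthonormal Hermite functions on $\rr^d$, with
$e_0(x)=\pi^{-d/4}e^{-|x|^2/2}$. They satisfy $|e_k|\le1$, and $\|e_k\|_1$ grows at most
polynomially in $|k|_1$. For $\alpha>r$, define $\beta,c_1,c_2>0$ by
\[
\cosh^2\beta=\alpha/r,\qquad c_1^2=\alpha\tanh\beta,\qquad c_2^2=r^{-1}\tanh\beta .
\]
Mehler's formula then reads
\begin{equation}\label{mehler}
\exp\Bigl(x\cdot u-\frac{\alpha|x|^2}2-\frac{|u|^2}{2r}\Bigr)
=c\sum_ke^{-\beta|k|_1}e_k(c_1x)e_k(c_2u).
\end{equation}
In this subsection $\alpha=(1+r)/2$, so that $\beta=\arsinh(1/\sqrt{2s})$.

To improve on a normal mixing density, we remove mass from a well-chosen interval. This
leaves less room for perturbations there, but it also lowers the density against which
other perturbations are observed. The following lemma, proved in the Appendix, measures
the net effect.

\begin{lemma}\label{gue}
Let $T_0$ be the operator on $L_2(\rr)$ with $T_0e_k=e^{-\beta k}e_k$. Let $A_1,A_2$ be
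bounded real functions with Lipschitz constants at most $\lambda$. The singular values
$\sigma_1\ge\sigma_2\ge\cdots$ of $e^{A_1}T_0e^{A_2}$ satisfy, for every $N$,
\[
0\le\sum_{i=1}^N\log\sigma_i+\beta\binom N2-\int(A_1+A_2)\sum_{k<N}e_k^2
\le C_\beta N\lambda^2 .
\]
\end{lemma}

\begin{proof}[Proof of the lower bound in (\ref{bounds}) and of its strictness]
We use the convergence of $4n\RH(\FF_s)/L^d$ to $\kappa_d(s)$, which is proved in Section
\ref{secupper} without reference to this subsection.

Let $b\ge0$ be smooth with compact support and $b(0)=0$. Constants may now depend on $b$.
For $\varepsilon\ge0$ and a free parameter $\ell\ge1$, put
$b_\ell(u)=\varepsilon\ell\,b(u/\sqrt\ell)$. Let $T$ be the operator on $L_2(\rr^d)$ whose
kernel is (\ref{mehler}) multiplied by $e^{b_\ell(rx)/2-b_\ell(u)}$. Denote its singular
values by $\sigma_1\ge\sigma_2\ge\cdots$ and its real orthonormal right singular functions
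by $\xi_i$. Since $b_\ell$ has Lipschitz constant $C\varepsilon\sqrt\ell$, there is a
constant $C_0$ with
\begin{equation}\label{blip}
-b_\ell(u)\le-b_\ell(rx)+C_0\varepsilon^2\ell+|u-rx|^2/(4r).
\end{equation}
Set
\[
v_i(u)=\xi_i(u)e^{-|u|^2/(2s)-b_\ell(u)},\qquad
g(x)=\phi(x)e^{r|x|^2/2-b_\ell(rx)+C_0\varepsilon^2\ell}.
\]
Taking $u=0$ in (\ref{blip}) gives $g\ge\phi$. The identity
\[
\phi(x-u)e^{-|u|^2/(2s)}=\phi(x)e^{r|x|^2/2}e^{-|u-rx|^2/(2r)},
\]
together with (\ref{blip}) and the Cauchy--Schwarz inequality, gives
$\phi\star|v_i|\le Cg$. Finally,
$(\phi\star v_i)/\sqrt g=(2\pi)^{-d/4}e^{-C_0\varepsilon^2\ell/2}\,T\xi_i$, and these
functions are orthogonal. Thus $v_1,\dots,v_D$ satisfy (\ref{detect}) for large $n$
provided that
\begin{equation}\label{star}
\sigma_D^2\,e^{-C_0\varepsilon^2\ell}\ge n^{-1+2\eta}.
\end{equation}

First take $\varepsilon=0$. By (\ref{mehler}), the singular values are
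$ce^{-\beta|k|_1}$, and the $\xi_i$ are dilated Hermite functions. Keep those with
$|k|_1\le(1-3\eta)L/(2\beta)$. Then (\ref{star}) holds, and
$\int_{|u|>t}|v_i|\le\|\xi_i\|_1e^{-t^2/(2s)}$ with $\|\xi_i\|_1\le L^C$. Lemma
\ref{lower}, followed by $\eta\downarrow0$, gives $\kappa_d(s)\ge(2\beta)^{-d}/d!$.

Now let $d=1$ and $\varepsilon>0$. Here the tail condition follows from the
Cauchy--Schwarz inequality, which gives $\int_{|u|>t}|v_i|\le Ce^{-t^2/(2s)}$. Write
$b(u)=b_0(c_2u)$, and put $\varrho=rc_2/c_1=1/\cosh\beta<1$. After the dilations in
(\ref{mehler}), $T$ is a constant multiple of $e^{A_1}T_0e^{A_2}$, where
\[
A_1(x)=\tfrac12\varepsilon\ell\,b_0(\varrho x/\sqrt\ell),\qquad
A_2(x)=-\varepsilon\ell\,b_0(x/\sqrt\ell).
\]
By the semicircle law \cite{agz}, the densities $N^{-1/2}\sum_{k<N}e_k(\sqrt Nx)^2$
converge weakly to $\pi^{-1}\sqrt{(2-x^2)_+}$. So Lemma \ref{gue} gives, for fixed $y>0$
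and $\ell\to\infty$,
\begin{equation}\label{sumsigma}
\frac1{\ell^2}\sum_{i\le y\ell}(\log\sigma_i+\beta i)
=\frac\varepsilon\pi\int b_0(x)W(y,x)\,dx+O(y\varepsilon^2)+o(1),
\end{equation}
where
\[
W(y,x)=\frac1{2\varrho}\sqrt{(2y-x^2/\varrho^2)_+}-\sqrt{(2y-x^2)_+}\,.
\]
Because $\varrho<1$,
\[
W(\tfrac12+\delta,\varrho)-W(\tfrac12,\varrho)=\frac{\sqrt{2\delta}}{2\varrho}-O(\delta).
\]
Fix $\delta\in(0,1/2)$ for which this is positive. Then fix a nonzero $b_0$ supported so
close to $\varrho$ that $W(\frac12+\delta,x)>W(\frac12,x)$ on its support.

Subtract (\ref{sumsigma}) at $y=1/2$ from (\ref{sumsigma}) at $y=1/2+\delta$. For small
$\varepsilon$ and all large $\ell$, we find an index $D\in(\ell/2,\ell]$ with
$\log\sigma_D\ge-\beta D+c\varepsilon\ell$, where $c$ does not depend on $\varepsilon$.
Fix $\varepsilon$ so small that also $C_0\varepsilon<c$. Then there is
$\beta'\in(0,\beta)$, independent of $\ell$, with
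$\sigma_D^2e^{-C_0\varepsilon^2\ell}\ge e^{-2\beta'D}$. Thus (\ref{star}) holds for
$n=\lceil\exp\{2\beta'D/(1-2\eta)\}\rceil$. Apply Lemma \ref{lower} along these sample
sizes, and let $\eta\downarrow0$. We obtain $\kappa_1(s)\ge1/(2\beta')>1/(2\beta)$.
\end{proof}

\section{Proofs of the upper bounds}\label{secupper}

\subsection{Squared error loss}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thmL2}]
Use the kernel estimator whose kernel has Fourier transform
$\chi(t)=(1+e^{|t|^2}/n)^{-1}$. Let $f=\phi\star\Pi$ and $\psi=|\breve\Pi|^2\le1$. Since
$(1-\chi)e^{-|t|^2}=\chi/n$, the bias--variance decomposition gives
\begin{equation}\label{mise}
(2\pi)^dn\,\ee_f\int(\hat f_n-f)^2
=\int\chi^2+\int\chi(1-\chi)\psi-\int\chi^2e^{-|t|^2}\psi\le\int\chi .
\end{equation}
If $Y$ has the standard logistic distribution, then $\chi(t)=\pp(|t|^2<L+Y)$. Hence
\[
\int\chi=\omega_d\,\ee(L+Y)_+^{d/2}=\omega_dL^{d/2}\{1+O(L^{-2})\},
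\]
which proves the first upper bound.

Let $d=1$. We have $\chi(1-\chi)\le e^{-|t^2-L|}\le e^{-(|t|-\sqrt L)^2}$. Let $W$ be the
difference of two independent draws from $\Pi$. For every real $A$,
\[
\int e^{-(t-A)^2}\psi(t)\,dt=\sqrt\pi\,\ee\bigl[\cos(AW)e^{-W^2/4}\bigr]
\le\int e^{-t^2}\psi(t)\,dt .
\]
Taking $A=\pm\sqrt L$ gives $\int\chi(1-\chi)\psi\le2\int e^{-t^2}\psi$. Since
$(1-\chi^2)e^{-t^2}\le2\chi/n$, it follows that
\[
\int\chi^2e^{-t^2}\psi\ge\frac12\int\chi(1-\chi)\psi-\frac2n\int\chi .
\]
The substitution $v=t^2-L$ shows that $\int\chi(1-\chi)\sim L^{-1/2}$. So the left side of
(\ref{mise}) is at most
\[
\Bigl(1+\frac2n\Bigr)\int\chi-\frac12\int\chi(1-\chi)=2\sqrt L-\frac{1+o(1)}{2\sqrt L}.
\qedhere
\]
\end{proof}

\subsection{Hellinger loss}

The class $\FF^M$ is contained in $\FF_s$ for suitable $s$ and $B$, so we first record
some properties of $f=\phi\star\Pi\in\FF_s$. Such densities have uniformly Gaussian tails.
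Hence there is a constant $R$ such that the cube $S=[-R\sqrt L,R\sqrt L]^d$ satisfies
$\int_{S^c}f\le1/n$. Since $\Pi$ puts mass at least $1/2$ on a fixed ball,
\begin{equation}\label{flower}
f(x)\ge c\,e^{-C|x|}\phi(x),\qquad\text{and so }\ \phi\le n^{o(1)}f\ \text{ on }S .
\end{equation}
Under the posterior law of $u$ given $x$, the vector $u-x$ has mean $\nabla\log f(x)$ and
covariance $I_d+\nabla^2\log f(x)$. Jensen's inequality gives
$\exp(|\nabla\log f|^2/2)\le\phi(0)/f$, as in \cite{jz}. Therefore
\begin{equation}\label{score}
|\nabla\log f(x)|\le C(1+|x|),\qquad\Delta\log f\ge-d .
\end{equation}

\begin{lemma}\label{upper}
Let $\GG\subseteq\FF_s$, let $\eta>0$, and let $D=D_n=L^{d+o(1)}$. Suppose that for all
large $n$ and every nonempty $\CC\subseteq\GG$, with envelope $g=\sup_{f\in\CC}f$, there is
a linear space $E$ of bounded real functions on $S$ such that $\dim E\le D$ and
\begin{equation}\label{approx}
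\inf_{h\in E}\int_S\frac{(f-h)^2}{g+1/n}\le n^{-1-\eta}\qquad\text{for all }f\in\CC .
\end{equation}
Then $4n\RH(\GG)\le(1+o(1))D$.
\end{lemma}

Where $f$ is large, we use a projection weighted by a pilot estimate. A similar weighting
is used by Liu \cite{liu} to obtain rates for score estimation. Where $f$ is small, no
pilot is accurate. There we use (\ref{score}) to show that a histogram has negligible risk.

\begin{proof}
Fix a small $\varepsilon>0$. Put $\delta=1/\{d(d+5)\}$ and $\tau=L^{d/2+(d+2)\delta}/n$. We
estimate separately the first two terms on the right of
\[
\sqrt f=\sqrt{f\vee\tau}+\sqrt{f\wedge\tau}-\sqrt\tau .
\]
All bounds below are uniform in $f\in\GG$.

\emph{The pilot.} Partition $S$ into equal cubes $I$ of side $\asymp L^{-1/2-\delta}$.
There are at most $L^C$ cubes, and by (\ref{score}) $f$ varies on each by a factor
$1+o(1)$. Let $N_I$ count the points in $I$ among the first
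$n_1=\lceil nL^{-\delta}\rceil$ observations. Put
\[
\tilde f=\frac{N_I}{n_1|I|}\ \text{ on }I,\qquad w=\tilde f\vee\tau,\qquad
Z=\sup_S\frac fw,\qquad\nu=n_1\tau|I|\asymp L^\delta .
\]
Let $z\ge1+\varepsilon$. If $f>zw$ somewhere in $I$, then $\ee N_I\ge z\nu/2$ and
$N_I\le\ee N_I/(1+\varepsilon/2)$. Chernoff's bound gives
$\pp(Z>z)\le L^Ce^{-c_\varepsilon z\nu}$. Hence
\begin{equation}\label{Z}
\ee Z\le1+\varepsilon+o(1),\qquad\pp(Z>L)\le n^{-3}.
\end{equation}

\emph{The large values.} Let $E$ be the space associated with
$\CC=\{f'\in\GG:f'\le Lw\text{ on }S\}$, and let $E=\{0\}$ if $\CC$ is empty. There are
finitely many possible $w$, so this choice is measurable. Take an orthonormal basis $(h_j)$
of $E$ in $L_2(S,1/w)$, and define
\[
f^\circ=\sum_j\Bigl\{\frac1{n-n_1}\sum_{i>n_1}\frac{h_j(X_i)}{w(X_i)}
\one\{X_i\in S\}\Bigr\}h_j .
\]
Given the pilot, $f^\circ$ is unbiased for the projection of $f$ on $E$, and its integrated
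variance in $L_2(S,1/w)$ is at most $DZ/(n-n_1)$. If $Z\le L$, then $f\in\CC$ and
$g+1/n\le2Lw$, so the squared bias is at most $2Ln^{-1-\eta}$. In every case the squared
bias is at most $\int_Sf^2/w\le n$. By (\ref{Z}),
\[
\ee\int_S\frac{(f^\circ-f)^2}w\le(1+\varepsilon+o(1))\frac Dn .
\]
Put $w_0=\tau\vee(1-\varepsilon)\tilde f\ge(1-\varepsilon)w$. Pointwise,
\begin{align*}
\bigl(\sqrt{f^\circ\vee w_0}-\sqrt{f\vee w_0}\bigr)^2
&\le\frac{(f^\circ-f)^2}{4(1-\varepsilon)w},\\
\bigl(\sqrt{f\vee w_0}-\sqrt{f\vee\tau}\bigr)^2
&\le\bigl((1-\varepsilon)\tilde f-f\vee\tau\bigr)_+ .
\end{align*}
The integral over $I$ of the last expression is at most
$n_1^{-1}\{N_I-(1+\varepsilon/2)(\ee N_I\vee\nu)\}_+$. By Chernoff's bound, this has mean
at most $C_\varepsilon n_1^{-1}e^{-c_\varepsilon\nu}$, and the sum of these means over $I$
is $o(1/n)$. Minkowski's inequality gives
\begin{equation}\label{high}
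\ee\int_S\bigl(\sqrt{f^\circ\vee w_0}-\sqrt{f\vee\tau}\bigr)^2
\le\Bigl(\frac{1+\varepsilon}{1-\varepsilon}+o(1)\Bigr)\frac D{4n}.
\end{equation}

\emph{The small values.} Let $\psi=\sqrt{f\wedge\tau}$. Integration by parts and
(\ref{score}) give
\[
4\int|\nabla\psi|^2=\int\nabla(f\wedge\tau)\cdot\nabla\log f
=-\int(f\wedge\tau)\,\Delta\log f\le d\int f\wedge\tau\le C\tau|S| .
\]
There is no boundary term, because $f$ has Gaussian tails. Also $|\nabla\psi|^2\le C\tau L$
on $S$. Hence the average of $|\nabla\psi|^{2d}$ over $S$ is at most $C\tau^dL^{d-1}$.

Partition $S$ anew into equal cubes $I$ of side $\lambda\asymp L^{-1/2+\delta}$. Morrey's
inequality bounds the oscillation $\osc_I\psi$ by
$C\lambda(|I|^{-1}\int_I|\nabla\psi|^{2d})^{1/(2d)}$. By Jensen's inequality and the choice
of $\delta$,
\[
\sum_I|I|(\osc_I\psi)^2\le C\lambda^2|S|\,\tau L^{1-1/d}\le CL^{d-\delta}/n .
\]
Let $\check f$ be the histogram of all $n$ observations on this partition, and let
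$\bar f=\ee\check f$. Each cube contributes at most $1/n$ to
$\ee\int_S(\check f^{1/2}-\bar f^{1/2})^2$, and there are $O(L^{d-d\delta})$ cubes. On $I$,
the constant $\bar f$ is one of the values of $f$, so
\[
|(\check f\wedge\tau)^{1/2}-\psi|\le|\check f^{1/2}-\bar f^{1/2}|+\osc_I\psi .
\]
It follows that
\begin{equation}\label{low}
\ee\int_S\bigl((\check f\wedge\tau)^{1/2}-\sqrt{f\wedge\tau}\bigr)^2
\le CL^{d-\delta}/n=o(D/n).
\end{equation}

\emph{The estimator.} Define the nonnegative function
\[
\Gamma=\bigl\{\sqrt{f^\circ\vee w_0}+(\check f\wedge\tau)^{1/2}-\sqrt\tau\bigr\}\one_S .
\]
By (\ref{high}), (\ref{low}) and $\int_{S^c}f\le1/n$, the risk of $\Gamma^2$ is at most
$(1+C\varepsilon)D/(4n)$.

To obtain a density, we normalize. By Markov's inequality,
$\int_S\tilde f\ge1-\varepsilon/2$ except with probability $2/(\varepsilon n)$. On this
event,
\[
\|\Gamma\|_2\ge\Bigl\{(1-\varepsilon)\int_S\tilde f\Bigr\}^{1/2}-(\tau|S|)^{1/2}
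\ge1-\varepsilon,
\]
and we use $\Gamma^2/\|\Gamma\|_2^2$. Otherwise we use $\phi$. The identity
\[
\|\Gamma-\sqrt f\|_2^2=(\|\Gamma\|_2-1)^2
+\|\Gamma\|_2\,\bigl\|\Gamma/\|\Gamma\|_2-\sqrt f\bigr\|_2^2
\]
shows that the risk grows by at most a factor $1/(1-\varepsilon)$ and an additive term
$4/(\varepsilon n)$. Let $n\to\infty$ and then $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmM}]
Let $K=\lceil(1+2\eta)L/\log L\rceil$, and let $E$ be spanned by the $\phi H_k$ with
$|k|_1\le K$. We have $f=\phi\sum_k(\int u^k\,d\Pi)H_k/k!$. Its partial sum $h\in E$
satisfies
\[
\int\frac{(f-h)^2}\phi=\sum_{|k|_1>K}\frac{(\int u^k\,d\Pi)^2}{k!}
\le\sum_{j>K}\frac{M^{2j}}{j!}=n^{-1-2\eta+o(1)} .
\]
By (\ref{flower}), this implies (\ref{approx}) with $D=\binom{K+d}d$. Apply Lemma
\ref{upper} and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thmS}]
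Let $U$ be as in Section \ref{secfekete}. For $f=\phi\star\Pi\in\FF_s$ define
\[
F(z)=\int_{|u|\le U\sqrt L}e^{z\cdot u-|u|^2/2}\,d\Pi(u).
\]
The tail condition gives $0\le f-\phi F\le n^{-3}$ on $\rr^d$, and
\begin{equation}\label{moment}
\int_{|u|\le U\sqrt L}e^{|u|^2/(2s)}\,d\Pi\le1+\frac{BU^2L}{2s}\le L^2 .
\end{equation}
Thus $|F(x+\ii y)|\le F(x)\le L^2e^{r|x|^2/2}$.

Put $C_2=7+dR^2$. Fix a small $a$, and take $m=\lceil(1+C_2a)L/a^2\rceil$, so that
$L\le\ell\le2L$. By the Arzel\`a--Ascoli theorem, $\KK$ has a finite subset $\KK_a$ that is
$a$-dense for the supremum norm on $\{|x|\le2U/a\}$. For small $a$ this ball contains
$[-R,R]^d$. Given a nonempty $\CC\subseteq\FF_s$, the function
\[
x\mapsto\frac1\ell\log\max\Bigl\{1,\ L^{-2}\sup_{f\in\CC}F(\sqrt\ell x)\Bigr\}
\]
belongs to $\KK$, because each $\log F$ is convex. Choose $\Psi\in\KK_a$ within $a$ of it.
Then, for $f\in\CC$,
\begin{align}
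|F(z)|&\le L^2e^{a\ell+\Psi_\ell(x)}&&\text{for }|z|\le2U\sqrt\ell/a,\label{Fbound}\\
\phi\,e^{\Psi_\ell}&\le e^{a\ell}\max(\phi,g)\le n^{o(1)}e^{a\ell}g&&\text{on }S,
\label{gbound}
\end{align}
where the last step uses (\ref{flower}). Apply Lemma \ref{fekete} with this $\Psi$ and
$t=1$. Let $E$ be spanned by the functions $\phi\re P_i$ for which $z_i$ is active. Since
$\KK_a$ is finite, (\ref{count}) gives $\dim E\le(\kappa^{(a)}+a)\ell^d$ for large $n$,
uniformly in $\CC$.

Let $f\in\CC$, and let $P$ be the Taylor polynomial of $F$ of degree $m$. If
$|z|\le2U\sqrt\ell/a$ and $|u|\le U\sqrt L$, then $|z\cdot u|\le2U^2am$. So for these $z$
and small $a$,
\[
|F(z)-P(z)|\le\sum_{k>m}(2eU^2a)^k\le e^{-m}\le n^{-3}.
\]
For all other $z$ we have $|P(z)|\le e^{U\sqrt L|z|}\le e^{a|z|^2/2}$. Together with
(\ref{Fbound}) and the equality case of (\ref{qcomplex}), these bounds show that
\[
|P(z_i)|e^{-q(z_i)}\le2L^2e^{a\ell}\qquad\text{at every inactive node}.
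\]
Now expand $P=\sum_iP(z_i)e^{-q(z_i)}P_i$. The active coefficients are real. Keep the
active terms, take real parts and multiply by $\phi$. This gives $h\in E$ with
\[
|f-h|\le2n^{-3}+C_aNL^2e^{a\ell}\phi\,e^q\qquad\text{on }S .
\]
By (\ref{qreal}) and (\ref{gbound}),
$\phi^2e^{2q}\le n^{o(1)}e^{adR^2L+a\ell-\ell}g$ on $S$. Therefore
\[
\int_S\frac{(f-h)^2}{g+1/n}\le n^{o(1)}\bigl(n^{-5}+e^{adR^2L+3a\ell-\ell}\bigr)
\le n^{-1-a+o(1)} .
\]
Lemma \ref{upper} applies with $\eta=a/2$. Combining it with (\ref{varlower}), we obtain
\[
(1-C_1a)^d\kappa^{(a)}\le\liminf_{n\to\infty}\frac{4n\RH(\FF_s)}{L^d}
\le\limsup_{n\to\infty}\frac{4n\RH(\FF_s)}{L^d}\le(1+C_2a)^d(\kappa^{(a)}+a)
\]
for all small $a$. The two middle terms are finite and do not depend on $a$. Hence
$\kappa^{(a)}$ stays bounded as $a\downarrow0$, the middle terms coincide, and
$\kappa^{(a)}$ differs from their common value by $O(a)$. This proves the existence of
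$\kappa_d(s)$ and the asymptotic formula.

It remains to prove the upper bound in (\ref{bounds}). Use (\ref{mehler}) with $\alpha=1$,
for which $\beta=\arsinh(1/\sqrt s)$. It gives
\[
\phi(x-u)=c\,e^{|u|^2/(2s)}\sum_ke^{-\beta|k|_1}e_k(c_1x)e_k(c_2u).
\]
Let $E$ be spanned by the $e_k(c_1x)$ with $|k|_1\le(1+\eta)L/\beta$, where $0<\eta<1$. By
(\ref{moment}) and $|e_k|\le1$, every $f\in\FF_s$ is within $n^{-1-\eta+o(1)}$ of $E$ in
the supremum norm. So (\ref{approx}) holds for every $\CC$. Apply Lemma \ref{upper} and let
$\eta\downarrow0$.
\end{proof}

\section{Discussion}

The three constants depend on the parameter spaces in different ways. The lower bound in
Theorem \ref{thmL2} uses only smooth positive mixing densities, so the theorem also holds
for absolutely continuous mixing measures. The constant in Theorem \ref{thmM} does not
depend on the radius $M$. The constant in Theorem \ref{thmS} depends on the tail exponent
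$s$ but not on the prefactor $B$.

We have not found a closed form for $\kappa_d(s)$. Theorem \ref{thmS} characterizes it,
locates it within a factor $2^d$, and excludes the natural candidate when $d=1$. The last
argument uses the square-root edge of the semicircle law, and we do not know whether the
first inequality in (\ref{bounds}) can be an equality when $d\ge2$. The exact order of the
remainder in Theorem \ref{thmL2} is also left open for $d\ge2$.

Finally, the estimator for $\FF_s$ requires knowledge of the class, and we have not studied
its computation. The nonparametric maximum likelihood estimator attains the optimal
Hellinger rate \cite{hm,wl}. Theorems \ref{thmM} and \ref{thmS} give the values against
which its efficiency can be measured.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{vantrees}]
Let $Y$ be the derivative in the direction $c$ of the logarithm of the joint density of
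$(\theta,X_1,\dots,X_n)$. The prior density vanishes on the boundary of its support, so
integration by parts gives $\ee[(\hat T-T)Y]=b\cdot c$. The scores of the observations have
conditional mean zero, and the prior of $\theta_j$ has Fisher information
$\pi^2/\varepsilon_j^2$. Hence
\[
\ee Y^2=n\,\ee\int\frac{(\sum_jc_jh_j)^2}{f_\theta}
+\pi^2\sum_j\frac{c_j^2}{\varepsilon_j^2}.
\]
Apply $f_\theta\ge(1-\gamma)f_0$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fekete}]
We work with the weight $\ell Q_t$, and dilate by $\sqrt\ell$ at the end. The function
$Q_t$ is lower semicontinuous. It is at most $1$ on the unit ball and at least
$a|z|^2/2-1$ everywhere. A polynomial $P$ of degree at most $m$ satisfies
$|P(z)|\le|z|^m\sup_{|\zeta|\le1}|P(\zeta)|$ for $|z|\ge1$, by the maximum principle on
complex lines. Choose $R_a\ge1$ so that $|z|e^{2a^2-a^3|z|^2/2}\le e^{-|z|}$ for
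$|z|\ge R_a$. Then
\begin{equation}\label{outside}
|P(z)|e^{-\ell Q_t(z)}\le e^{-|z|}\sup_{|\zeta|\le1}|P(\zeta)|e^{-\ell Q_t(\zeta)}
\qquad\text{for }|z|\ge R_a .\tag{A.1}
\end{equation}
The determinant $V$ is a polynomial of degree at most $m$ in each point. So the maximum in
(\ref{energy}), which we denote by $\EE_m(t)$, is attained with all points in the ball
$\{|z|\le R_a\}$.

We use the following result of Bloom and Levenberg \cite[Proposition 2.1 of the arXiv
version]{bl}. Let $K\subset\cc^d$ be compact, and let $w\ge0$ be upper semicontinuous on
$K$, with $\{w>0\}$ not pluripolar. Then
\[
\Bigl\{\max_{z_1,\dots,z_N\in K}|V(z_1,\dots,z_N)|\prod_iw(z_i)^m\Bigr\}^{(d+1)/(dmN)}
\]
converges as $m\to\infty$. Apply this on our ball with $w=e^{-a^2Q_t}$. The limit is
positive and finite, because $w$ is bounded above and away from zero, and a ball has
positive and finite transfinite diameter. Since $mN/\ell^{d+1}$ converges to a positive
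constant, the limit (\ref{energy}) exists and is finite. Each $\EE_m$ is a maximum of
convex functions of $t$, so the limit is convex.

Let $z_1,\dots,z_N$ attain the maximum, and set
\[
P_i(z)=e^{\ell Q_t(z_i)}\,
\frac{V(z_1,\dots,z_{i-1},z,z_{i+1},\dots,z_N)}{V(z_1,\dots,z_N)} .
\]
Maximality gives $|P_i|\le e^{\ell Q_t}$ on $\cc^d$. Together with (\ref{outside}), this
yields (\ref{lagrange}) after dilation. Using the same points as competitors for another
parameter $t'$ gives
\[
\EE_m(t')\ge\EE_m(t)+\tfrac12\ell\,D_m(t)(t'-t).
\]
For the first inequality of (\ref{count}), take $t=1$, let $m\to\infty$, and then let
$t'\downarrow1$. For the second, take $t=1+a$ and $t'=1$, and use
$\EE_{a,\Psi}(1+a)-\EE_{a,\Psi}(1)\ge a\,\EE_{a,\Psi}'(1+)$. The last assertion follows
from $D_m\le N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gue}]
The product $\sigma_1\cdots\sigma_N$ is the norm of the $N$th tensor power of
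$e^{A_1}T_0e^{A_2}$ on the antisymmetric functions in $L_2(\rr^N)$. Let
$\Omega=(N!)^{-1/2}\det[e_{k-1}(x_j)]_{j,k\le N}$. Then $\Omega^2$ is the joint density of
the unordered eigenvalues of a Hermitian matrix $X$ with density proportional to
$e^{-\tr X^2}$; see \cite{agz}. Division by $\Omega$ therefore identifies the antisymmetric
functions isometrically with the square integrable functions of $X$ that are invariant under
unitary conjugation.

Under this identification, $T_0^{\otimes N}$ becomes $e^{-\beta\binom N2}O_\beta$, where
$O_\beta$ is the Ornstein--Uhlenbeck semigroup of $X$. To see this, consider an invariant
polynomial of degree $j$ that is orthogonal to the invariant polynomials of lower degree.
By averaging over conjugations, it is orthogonal to all polynomials of lower degree, so
$O_\beta$ multiplies it by $e^{-\beta j}$. Its product with $\Omega$ is a combination of
Hermite functions of total degree $\binom N2+j$, because every antisymmetric polynomial is
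divisible by $\prod_{i<k}(x_i-x_k)$. Such invariant polynomials span a dense subspace.

Put $Y_i=\tr A_i(X)$. We have shown that $e^{\beta\binom N2}\sigma_1\cdots\sigma_N$ is the
norm of $e^{Y_1}O_\beta e^{Y_2}$ on invariant functions. Also
$\ee Y_i=\int A_i\sum_{k<N}e_k^2$. By Jensen's inequality, the norm is at least
\[
\ee\bigl[e^{Y_1}O_\beta e^{Y_2}\bigr]\ge e^{\ee Y_1+\ee Y_2}.
\]
In the other direction, Nelson's hypercontractivity theorem \cite{nelson} states that
$O_{\beta/2}$ is a contraction from $L_2$ to $L_{1+e^\beta}$. Define $p$ by
$1/p+1/(1+e^\beta)=1/2$. H\"older's inequality and duality bound the norm by
$\|e^{Y_1}\|_p\|e^{Y_2}\|_p$. By the Hoffman--Wielandt inequality, $Y_i$ has Lipschitz
constant at most $\lambda\sqrt N$ for the Hilbert--Schmidt norm. Gaussian concentration now
gives $\|e^{Y_i}\|_p\le\exp(\ee Y_i+pN\lambda^2/4)$.
\end{proof}

\end{document}
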